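\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title{The face numbers of the positive tropical Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer and Williams described the positive tropical Grassmannian by a complete
fan $F_{k,n}$. They identified $F_{2,n}$ with the normal fan of the
associahedron and computed the $f$-vectors of $F_{3,6}$ and $F_{3,7}$. We
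determine the growth of the whole $f$-vector for all $k$ and $n$. For
$3\le k\le n/2$, the logarithm of every entry is $\Theta(k^2n\log(n/k))$. When
$n/k\to\infty$ it is $(1+o(1))(k-1)(k-2)\,n\log(n/k)$, uniformly in $k$. For
example, the numbers of rays and of maximal cones are both $n^{(2+o(1))n}$ for
$F_{3,n}$, and both $2^{\Theta(k^3)}$ for $F_{k,2k}$.
\end{abstract}

\maketitle

\section{Introduction}

Speyer and Williams \cite{SW05} parametrized the positive tropical Grassmannian
$\Trop^+Gr_{k,n}$, modulo its lineality space, by a complete fan $F_{k,n}$ of
dimension
\[
d=(k-1)(n-k-1).
\]
Let $f_j(k,n)$ be the number of $j$-dimensional cones of $F_{k,n}$, and let
$N(k,n)$ be the total number of cones. The fans $F_{k,n}$ and $F_{n-k,n}$ are
combinatorially equivalent, so it suffices to consider $k\le n/2$.

\subsection*{Previous results}
The main results of \cite{SW05} are that $F_{2,n}$ is the normal fan of the
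associahedron, and that $F_{3,6}$ and $F_{3,7}$ have $f$-vectors
\[
(16,66,98,48)\qquad\text{and}\qquad(42,392,1463,2583,2163,693)
\]
and are refined by the fans of the generalized associahedra of types $D_4$ and
$E_6$. The link with generalized associahedra was later extended to cluster
algebras of finite type \cite{AHL,JLS}. Among Grassmannians with
$3\le k\le n/2$, this adds only $Gr_{3,8}$.

A few more fans have been computed. The fan $F_{3,8}$ has $120$ rays and $13612$
maximal cones \cite{BBRS,HP}, and $F_{4,8}$ has $360$ rays and $90608$ maximal
cones \cite{DFGK}. See \cite{CGUZ} for further small cases.

For general $k$ and $n$, the cones of $F_{k,n}$ correspond to the regular
positroid subdivisions of the hypersimplex \cite{ALS,LPW,SW21}. Early \cite{Ear}
constructed $\binom nk-n$ rays, and subdivisions indexed by weakly separated
collections. Early and Lam recently indexed the integer points of the fan by
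noncrossing tableaux \cite{EL1} and, for $k=3$, by CAT(0) planar graphs
\cite{EL2}. They also studied the rays of weight one and two \cite{EL1}. These
results do not count the cones. Asymptotic counts of related objects without a
positivity condition, such as regular triangulations of products of simplices,
appear in \cite{OT}. To our knowledge, the growth rate of $f_j(k,n)$ was not
known for any $k\ge3$.

\subsection*{New results}
Logarithms are natural. All constants, including those implied by $O(\cdot)$,
are absolute.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all $3\le k\le n/2$ and all $1\le j\le d$,
\begin{equation}\label{eq:sharp}
\left|\frac{\log f_j(k,n)}{(k-1)(k-2)\,n}-\log\frac nk\right|
\le C\log\log\frac{2n}{k}
\end{equation}
and
\begin{equation}\label{eq:theta}
C^{-1}k^2n\log\frac nk\;\le\;\log f_j(k,n)\;\le\;C\,k^2n\log\frac nk .
\end{equation}
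The same estimates hold with $N(k,n)$ in place of $f_j(k,n)$.
\end{theorem}

Thus for each fixed $k\ge 3$, every entry of the $f$-vector is
\[
n^{((k-1)(k-2)+o(1))\,n}.
\]
This formula also holds for $k=2$, where the growth is exponential by
\cite{SW05}. At the other extreme, every entry of the $f$-vector of $F_{k,2k}$
is $2^{\Theta(k^3)}$. By \cite[Theorem 1.1]{ALS}, the theorem also counts the
regular positroid subdivisions of the hypersimplex and the cells of nonnegative
configuration space. We do not determine the second-order term in
\eqref{eq:sharp}, or the leading constant when $n/k$ stays bounded.

A generalized associahedron of rank $d$ has $O(d^2)$ facets. In contrast, every
fan refining $F_{3,n}$ has at least $n^{(2-o(1))n}$ rays. So the pattern found
in \cite{SW05} for $n\le7$ fails by a superexponential factor for large $n$. The
individual rays also become complicated. All rays listed in \cite{SW05} have
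coordinates in $\{0,\pm1\}$, whereas primitive generators of rays of $F_{3,n}$
can have coordinates exponentially large in $n$ (Proposition~\ref{prop:fib}).

For the lower bound, we show that the walls of $F_{k,n}$ can impose prescribed
additive relations, and we use these relations to encode many integers in one
ray. For the upper bound we use Warren's theorem, as Goodman and Pollack
\cite{GP} did to count order types. For fixed $k$, a direct application gives
the constant $(k-1)^2$. To reach $(k-1)(k-2)$, we show that the restriction of a
positive tropical Pl\"ucker vector to a sparse subset of $[n]$ approximately
locates all of its nonzero elementary cross-ratios.

\section{Definitions and quoted results}

Put $q=n-k$ and $p=k-1$. The web graph of \cite{SW05} is a grid. It has $k$
horizontal wires, directed leftwards and numbered $1,\dots,k$ from top to
bottom. It has $q$ vertical wires, which we call \emph{columns}, directed
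downwards and numbered $1,\dots,q$ from right to left. Source $r$ is the right
end of horizontal wire $r$, and sink $k+c$ is the bottom end of column $c$. The
inner region between horizontal wires $r,r+1$ and columns $c-1,c$ carries a real
variable $x_{r,c}$, for $1\le r\le p$ and $2\le c\le q$. Thus $x\in\R^d$.

For $I\in\binom{[n]}k$, an \emph{$I$-family} is a family of vertex-disjoint
directed paths from $[k]\setminus I$ to $I\setminus[k]$. The weight of a path is
the sum of the variables of the inner regions below it. The weight $\wt$ of a
family is the sum of the weights of its paths. Let $P_I(x)$ be the minimum weight
of an $I$-family, and call the families attaining it \emph{optimal at $x$}.

The fan $F_{k,n}$ is the common refinement of the fans of linearity of the
functions $P_I$ \cite[Section 4]{SW05}. Equivalently, it is the normal fan of
the Minkowski sum of their Newton polytopes. It therefore has the following
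property.

\begin{itemize}
\item[(N)] If $x$ is in the relative interior of a cone $\sigma$, then every
family that is optimal at $x$ is optimal at every point of $\sigma$.
\end{itemize}

We write $Sab$ for $S\cup\{a,b\}$. We use the following published results.

\begin{itemize}
\item[(F1)] \cite[Section 3]{SW05}. For every $x\in\R^d$ and $t>0$, there is a
real $k\times n$ matrix with maximal minors $\Delta_I=\sum_\Phi t^{\wt\Phi}$,
where $\Phi$ runs over the $I$-families.

\item[(F2)] \cite[Theorem 3.9]{SW21}, \cite[Sections 9--10]{ALS}, \cite{OPS}.
Consider the vectors $P\in\R^{\binom{[n]}k}$ such that
\begin{equation}\label{eq:three}
P_{Sac}+P_{Sa'c'}=\min\bigl(P_{Saa'}+P_{Scc'},\;P_{Sac'}+P_{Sa'c}\bigr)
\end{equation}
whenever $|S|=k-2$ and $a,a',c,c'\notin S$ are distinct and in cyclic order. The
map $x\mapsto P(x)$ is a bijection from $\R^d$ to the set of these vectors,
taken modulo the vectors $(\sum_{i\in I}w_i)_I$ with $w\in\R^n$. For
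$x,x'\in\R^d$ the following are equivalent:
\begin{itemize}
\item $x$ and $x'$ are in the relative interior of the same cone of $F_{k,n}$;
\item in each relation \eqref{eq:three}, the same terms attain the minimum for
$P(x)$ and $P(x')$;
\item $P(x)$ and $P(x')$ induce the same regular subdivision of the
hypersimplex.
\end{itemize}

\item[(F3)] \cite{Spe}, \cite[Section 6]{SW21}. The cells of this subdivision
are matroid polytopes. The point $x$ is interior to a maximal cone if and only
if no minimum in \eqref{eq:three} is a tie. In that case there are
$\binom{n-2}{k-1}$ maximal cells, and their matroids are series-parallel.

\item[(F4)] Warren \cite{War}. If $K\ge d$, then $K$ real polynomials of degree
at most $D$ in $d$ variables take at most $(4eDK/d)^d$ sign vectors in
$\{+,-\}^K$.

\item[(F5)] Hinman \cite{Hin}. For $0\le i\le d-1$, the number of $i$-faces of a
$d$-polytope is at least the minimum of its number of vertices and its number of
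facets.
\end{itemize}

By (F2), only $x=0$ induces the trivial subdivision. So the cones of $F_{k,n}$
are pointed, and $F_{k,n}$ is the normal fan of a $d$-polytope. By (F5),
\begin{equation}\label{eq:hinman}
\mu(k,n):=\min\{f_1(k,n),f_d(k,n)\}\le f_j(k,n)\le N(k,n)
\qquad(1\le j\le d).
\end{equation}
We bound $\mu$ from below and $N$ from above. From now on $k\ge3$.

\section{The lower bound}

\subsection{Walls that impose additive relations}
Functions $g_1,\dots,g_p\colon[q]\to\R$ determine a point $x$ by
$x_{r,c}=g_r(c)-g_r(c-1)$. We call them \emph{potentials} of $x$. The point $x$
determines each $g_r$ up to an additive constant.

Fix $\ell$ with $k\le\ell<q$. A tuple $\bc=(c_1,\dots,c_p)$ of columns is
\emph{admissible} if $k\le c_1\le\dots\le c_p\le\ell$. For such a tuple and for
a column $y>\ell$, write
\[
g(\bc)=\sum_{r=1}^p g_r(c_r),\qquad G(y)=\sum_{r=1}^p g_r(y).
\]

\begin{lemma}\label{lem:gadget}
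For each admissible $\bc$ and each column $y>\ell$, there are a set $I(\bc,y)$
and two $I(\bc,y)$-families $\Phi(\bc,y)$ and $\Psi(\bc,y)$ with the following
properties.
\begin{itemize}
\item[(a)] For all potentials, $\wt\Phi(\bc,y)-\wt\Psi(\bc,y)=g(\bc)-G(y)$.
\item[(b)] Let $g_1,\dots,g_p\colon[\ell]\to\R$ be strictly increasing, and let
$E\subset\R$ have $q-\ell$ elements. Then the $g_r$ can be extended to $[q]$ so
that $G(\ell+1)>\dots>G(q)$ are the elements of $E$ and, for all $\bc$ and $y$,
no $I(\bc,y)$-family other than $\Phi(\bc,y)$ and $\Psi(\bc,y)$ is optimal.
\end{itemize}
\end{lemma}

\begin{proof}
Put $i_j=c_j-(k-j)$ for $j\le p$, and put $i_k=y$. Then
$1\le i_1<\dots<i_k\le q$. Let $I(\bc,y)=\{k+i_1,\dots,k+i_k\}$.

We use the standard encoding of disjoint paths by Gelfand--Tsetlin patterns. In
an $I(\bc,y)$-family, exactly $r$ paths leave horizontal wire $r$ downwards. Let
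$z_{r,1}<\dots<z_{r,r}$ be the columns where they do so. On wire $r+1$, the path
from source $r+1$ occupies columns $1,\dots,z_{r+1,1}$, and the path arriving in
column $z_{r,j}$ occupies columns $z_{r,j},\dots,z_{r+1,j+1}$. So the families
correspond to the integer arrays with
\begin{equation}\label{eq:GT}
z_{k,j}=i_j\quad(1\le j\le k),\qquad
z_{r+1,j}<z_{r,j}\le z_{r+1,j+1}\quad(1\le j\le r\le p).
\end{equation}
Up to a constant independent of the array, the weight is
$\sum_{r\le p}\sum_{j\le r}g_r(z_{r,j})$.

For $j\le r\le p$, the inequalities \eqref{eq:GT} give
$z_{r,j}\ge i_j+k-r=c_j-(r-j)$. If also $j<r$, they give
$z_{r,j}\le i_p\le\ell$. The diagonal entries $\delta_r=z_{r,r}$ satisfy
\begin{equation}\label{eq:diag}
\delta_r\ge c_r,\qquad \delta_1\le\dots\le\delta_p\le y.
\end{equation}
Conversely, any diagonal satisfying \eqref{eq:diag}, together with the
off-diagonal entries
\begin{equation}\label{eq:off}
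z_{r,j}=c_j-(r-j)\qquad(j<r),
\end{equation}
satisfies \eqref{eq:GT}. Let $\Phi(\bc,y)$ and $\Psi(\bc,y)$ be given by
\eqref{eq:off} and the diagonals $\bc$ and $(y,\dots,y)$, respectively. This
proves (a).

For (b), list $E$ as $v_{\ell+1}>\dots>v_q$ and take a large $T>0$. For
$y>\ell$ define
\[
g_1(y)=v_y-(p-1)T,\qquad g_2(y)=\dots=g_p(y)=T.
\]
Then $G(y)=v_y$. The $g_r$ are strictly increasing on $[\ell]$, so every optimal
array satisfies \eqref{eq:off}. It remains to minimize $\sum_rg_r(\delta_r)$
subject to \eqref{eq:diag}. There are three cases.
\begin{itemize}
\item If $\delta_p\le\ell$, the sum is at least $g(\bc)$, with equality only for
$\delta=\bc$.
\item If $\delta_1>\ell$, the sum is $v_{\delta_1}\ge v_y$, with equality only
for $\delta=(y,\dots,y)$.
\item If $\delta_1\le\ell<\delta_p$, the sum is at least $T$ minus a constant
independent of $T$. For large $T$ it exceeds $g(\bc)$.
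\end{itemize}
There are finitely many pairs $(\bc,y)$, so one $T$ works for all of them.
\end{proof}

\begin{corollary}\label{cor:ties}
Let $x$ be a point given by Lemma~\ref{lem:gadget}(b), and let $\sigma$ be the
cone with $x$ in its relative interior. Suppose that $\bc$ and $\tilde\bc$ are
admissible and $g(\bc)=g(\tilde\bc)\in E$. Then $g'(\bc)=g'(\tilde\bc)$ for the
potentials $g'$ of every point of $\sigma$.
\end{corollary}

\begin{proof}
Choose $y$ with $G(y)=g(\bc)$. Both $\Phi(\bc,y)$ and $\Psi(\bc,y)$ are optimal
at $x$, and hence on all of $\sigma$ by (N). So $g'(\bc)=\sum_rg'_r(y)$. The
same holds for $\tilde\bc$.
\end{proof}

\subsection{Many rays and many maximal cones}

\begin{proposition}\label{prop:lower}
Let $b\ge2$ and $L,M,\Gamma\ge1$ be integers such that
\[
2LM<b^{k-2}\qquad\text{and}\qquad 7kb+\Gamma(L+k)\le n.
\]
Then $\mu(k,n)\ge M^{(k-1)L\Gamma}$.
\end{proposition}

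\begin{proof}
\emph{Step 1: the potentials.} Put $W=b^{k-2}$. After the first $k-1$ columns,
take consecutive blocks of columns in the order
\[
A_1,\dots,A_{k-2},\quad C_1,\dots,C_\Gamma,\quad B_1,\dots,B_{k-2}.
\]
Block $A_s$ has columns $A_s(0)<\dots<A_s(b)$, and likewise for $B_s$. Block
$C_\gamma$ has columns $C_\gamma(0)<\dots<C_\gamma(L)$. The last column used is
\[
\ell=k-1+2(k-2)(b+1)+\Gamma(L+1).
\]
Fix $h\colon[\ell]\to\Z$ such that $h(c)-h(c-1)$ equals $b^{s-1}$ if $c-1$ and
$c$ both lie in $A_s$ or both lie in $B_s$, and equals $W$ otherwise.

A \emph{code} $\theta$ assigns to each $(r,\gamma,t)\in[p]\times[\Gamma]\times[L]$
an even integer $\theta_{r,\gamma,t}$ with
\[
2(t-1)M<\theta_{r,\gamma,t}\le 2tM.
\]
There are $M^{(k-1)L\Gamma}$ codes. Put $\theta_{r,\gamma,0}=0$. Define
\[
g^\theta_r(C_\gamma(t))=h(C_\gamma(0))+\theta_{r,\gamma,t},
\]
and let $g_r^\theta=h$ on the other columns of $[\ell]$. Since $2LM<W$, each
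$g^\theta_r$ is strictly increasing.

\emph{Step 2: the set $E$.} We use two kinds of admissible tuples. For
$1\le s\le k-2$ and $0\le i,j\le b$, let
\[
\mathbf a^s(i,j)=\bigl(A_1(0),\dots,A_{s-1}(0),A_s(i),\,
B_s(j),B_{s+1}(0),\dots,B_{k-2}(0)\bigr).
\]
For $r\in[p]$, $\gamma\in[\Gamma]$, $0\le t\le L$ and $0\le J<W$, write
$J=\sum_{s=1}^{k-2}j_sb^{s-1}$ in base $b$, and let
\[
\bc^{r,\gamma}(t,J)=\bigl(A_1(j_1),\dots,A_{r-1}(j_{r-1}),\,C_\gamma(t),\,
B_r(j_r),\dots,B_{k-2}(j_{k-2})\bigr).
\]
In all these tuples, a column of $A_s$ occurs only in position $s$, and a column
of $B_s$ only in position $s+1$. Writing $h(\bc)=\sum_rh(c_r)$, we have
\begin{align}
g^\theta(\mathbf a^s(i,j))&=h(\mathbf a^s(0,0))+(i+j)b^{s-1},\label{eq:cal}\\
g^\theta(\bc^{r,\gamma}(t,J))&=h(\bc^{r,\gamma}(0,0))+\theta_{r,\gamma,t}+J.
\label{eq:test}
\end{align}
Put $v_{r,\gamma}=h(\bc^{r,\gamma}(0,0))+W-1$. The numbers \eqref{eq:cal} and
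the numbers $v_{r,\gamma}$ do not depend on $\theta$. There are at most
$(k-2)(2b+1)+(k-1)\Gamma$ of them, and
\begin{align*}
k+\ell+(k-2)(2b+1)+(k-1)\Gamma&=2k-1+(k-2)(4b+3)+\Gamma(L+k)\\
&\le 7kb+\Gamma(L+k)\le n.
\end{align*}
So $\ell<q$, and we can fix a set $E$ of size $q-\ell$ containing all these
numbers. Let $x^\theta$ be the point obtained from $g^\theta$ and $E$ by
Lemma~\ref{lem:gadget}(b). The function $G$ is the same for all codes.

\emph{Step 3: maximal cones.} Let $\theta$ and $\eta$ be distinct codes, say
with $\theta_{r,\gamma,t}<\eta_{r,\gamma,t}$. Both numbers are even, so they
differ by at least $2$. Put $J=W-2-\theta_{r,\gamma,t}$, which lies in $[0,W)$.
Let $\bc=\bc^{r,\gamma}(t,J)$, and choose $y$ with $G(y)=v_{r,\gamma}$. By
\eqref{eq:test},
\[
g^\theta(\bc)<G(y)<g^\eta(\bc).
\]
So the only optimal $I(\bc,y)$-family is $\Phi(\bc,y)$ at $x^\theta$, and is
$\Psi(\bc,y)$ at $x^\eta$. By (N), no cone contains both points. The fan is
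complete, so $f_d(k,n)$ is at least the number of codes.

\emph{Step 4: rays.} Let $\sigma$ be the cone with $x^\theta$ in its relative
interior. Let $x'\in\sigma$ have potentials $g'$. We apply
Corollary~\ref{cor:ties} three times.

First compare $\mathbf a^s(i+1,j)$ with $\mathbf a^s(i,j+1)$, for
$0\le i,j<b$. This gives
\[
g'_s(A_s(i+1))-g'_s(A_s(i))=g'_{s+1}(B_s(j+1))-g'_{s+1}(B_s(j)).
\]
So $g'_s$ on $A_s$ and $g'_{s+1}$ on $B_s$ are arithmetic progressions with the
same difference $u_s$.

Next, for $s<k-2$, compare $\mathbf a^{s+1}(1,0)$ with the tuple obtained from
$\mathbf a^{s+1}(0,0)$ by replacing $A_s(0)$ with $A_s(b)$. On both tuples,
$g^\theta$ takes the value $h(\mathbf a^{s+1}(0,0))+b^s\in E$. Hence
$u_{s+1}=bu_s$. It follows that $u_s=b^{s-1}u_1$, where $u_1=x'_{1,A_1(1)}$.

Finally compare $\bc^{r,\gamma}(0,W-1)$ with
$\bc^{r,\gamma}(t,W-1-\theta_{r,\gamma,t})$. On both tuples, $g^\theta$ takes
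the value $v_{r,\gamma}$. We obtain
\begin{equation}\label{eq:decode}
g'_r(C_\gamma(t))-g'_r(C_\gamma(0))=\theta_{r,\gamma,t}\;x'_{1,A_1(1)}
\qquad\text{for all }r,\gamma,t.
\end{equation}

The cone $\sigma$ is generated by its rays, and $x^\theta_{1,A_1(1)}=1$. So some
ray of $\sigma$ has a generator $x'$ with $x'_{1,A_1(1)}>0$. By
\eqref{eq:decode}, this ray determines $\theta$. Hence $f_1(k,n)$ is at least
the number of codes.
\end{proof}

The same method produces rays with large coordinates. Let
$\varphi_1=\varphi_2=1$, $\varphi_3=2,\dots$ be the Fibonacci numbers.

\begin{proposition}\label{prop:fib}
If $m\ge2$ and $n\ge4m+6$, then some ray of $F_{3,n}$ has two nonzero
coordinates in the ratio $1:\varphi_m$.
\end{proposition}

\begin{proof}
After the first two columns, take blocks $A(0),\dots,A(m)$ and
$B(0),\dots,B(m)$, so that $\ell=2m+4$. Write $\alpha_i=x_{1,A(i)}$ and
$\beta_i=x_{2,B(i)}$ for $1\le i\le m$. Choose strictly increasing $g_1,g_2$ on
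$[\ell]$ with $\alpha_i=\beta_i=\varphi_i$. They satisfy the $2m-1$ equations
\[
\alpha_i=\beta_i\ \ (i\le m),\qquad\alpha_1=\beta_2,\qquad
\alpha_i+\alpha_{i+1}=\beta_{i+2}\ \ (i\le m-2).
\]
Each equates a difference of two values of $g_1$ on $A$ with a difference of two
values of $g_2$ on $B$. So each has the form $g(\bc)=g(\tilde\bc)$ with $\bc$
and $\tilde\bc$ admissible. Since $q-\ell\ge2m-1$, we can put all the common
values in $E$. By Corollary~\ref{cor:ties}, the equations hold on the whole cone
$\sigma$. Some ray of $\sigma$ has $\alpha_1>0$, and on this ray
$\alpha_m=\varphi_m\alpha_1$.
\end{proof}

\section{The upper bound}

\subsection{Counting supports}
For $S,a,a',c,c'$ as in \eqref{eq:three}, define the tropical cross-ratio
\[
U(S;a,a',c,c')=P_{Sac'}+P_{Sa'c}-P_{Sac}-P_{Sa'c'}\ \ge 0.
\]
The two terms on the right of \eqref{eq:three} exceed the left side by
$U(S;a',c,c',a)$ and $U(S;a,a',c,c')$. By (F2), knowing which cross-ratios
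vanish at $x$ is the same as knowing the cone with $x$ in its relative interior.

Call $U(S;a,a',c,c')$ \emph{elementary} if $a'$ and $c'$ are the cyclic
successors of $a$ and $c$ in $[n]\setminus S$. An elementary cross-ratio is
determined by $S$ and the unordered pair $\{a,c\}$. Its \emph{location} is the
$k$-set $Sac$. At most $k^2$ elementary cross-ratios have a given location.

Write $i^+$ for the successor of $i$ in $[n]\setminus S$. Telescoping over the
cyclic intervals $[a,a')$ and $[c,c')$ gives
\[
U(S;a,a',c,c')=\sum_{i\in[a,a')\setminus S}\ \sum_{j\in[c,c')\setminus S}
U(S;i,i^+,j,j^+).
\]
All summands are nonnegative. So a cone $\sigma$ is determined by its
\emph{support} $\supp\sigma$, the set of elementary cross-ratios that are
positive on its relative interior. By continuity,
$\supp\sigma\subseteq\supp\sigma'$ whenever $\sigma$ is a face of $\sigma'$.

\begin{lemma}\label{lem:warren}
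Let $\cT\subseteq\binom{[n]}k$ and $K\ge\max(d,k^2|\cT|)$. The number of cones
$\sigma$ such that every member of $\supp\sigma$ has its location in $\cT$ is at
most $(8ekK/d)^d$.
\end{lemma}

\begin{proof}
For each such cone, choose a relative interior point $x$ and take the matrix
from (F1). As $t\to0$, each quotient $\Delta_I/t^{P_I(x)}$ tends to a positive
integer. So the ratio
\[
\frac{\Delta_{Sac'}\Delta_{Sa'c}}{\Delta_{Sac}\Delta_{Sa'c'}}
\]
tends to $0$ if $U(S;a,a',c,c')>0$, and to a positive limit otherwise. Choose
$\varepsilon>0$ smaller than all these finitely many positive limits, over all
the cones. For small $t$, the quantity
\begin{equation}\label{eq:poly}
\Delta_{Sac'}\Delta_{Sa'c}-\varepsilon\,\Delta_{Sac}\Delta_{Sa'c'}
\end{equation}
is negative if $U(S;a,a',c,c')>0$ and positive otherwise. Therefore distinct
cones give distinct sign vectors on the at most $K$ expressions \eqref{eq:poly}
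that belong to elementary cross-ratios with location in $\cT$.

These signs are unchanged by row operations and by positive rescaling of
columns. Bring the matrix to the form $[\,\mathrm{Id}_k\mid A\,]$. Its maximal
minors are still positive, so each entry of $A$ is nonzero, with a sign that
depends only on its position. After positive rescalings of rows and columns, we
may also assume that the first row and first column of $A$ have fixed entries
$\pm1$. The expressions \eqref{eq:poly} are now polynomials of degree at most
$2k$ in the remaining $d$ entries. Apply (F4).
\end{proof}

Take $\cT=\binom{[n]}k$ and $K=k^2(en/k)^k$. Since $d\le kn$, we get
\begin{equation}\label{eq:crude}
\log N(k,n)=O\bigl(k^2n\log(n/k)\bigr)\qquad(n\ge2k).
\end{equation}
To get the sharp constant, we will reduce the number of possible locations from
about $n^k$ to about $n^{k-1}$.

\subsection{Breaks}
Let $P$ satisfy \eqref{eq:three}. For $w\in\R^n$ and $X\subseteq[n]$ with
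$|X|\ge k+2$, let $\cM_w(X)$ be the matroid on $X$ whose bases are the
$k$-subsets $I\subseteq X$ minimizing $P_I-\sum_{i\in I}w_i$. These are the
matroids of the cells of the subdivision induced by the restriction $P|_X$.
Relation \eqref{eq:three} gives
$P_{Sac}+P_{Sa'c'}\le P_{Saa'}+P_{Scc'}$, and hence the following property.
\begin{itemize}
\item[$(*)$] If $a,a',c,c'$ are in cyclic order and $Saa'$ and $Scc'$ are bases
of $\cM_w(X)$, then $Sac$ and $Sa'c'$ are also bases.
\end{itemize}

A \emph{break} of a loopless matroid on $X$ is an independent pair $(i,j)$ such
that $j$ is the cyclic successor of $i$ in $X$. Its \emph{arc} is the cyclic
interval $[i,j)$ of $[n]$. Let $\beta(\cM)\subseteq[n]$ be the union of the arcs
of the breaks of $\cM$.

\begin{lemma}\label{lem:locate}
If an elementary cross-ratio $U(S;a,a',c,c')$ is positive at $P$, then there is
a $w$ such that $\cM_w([n])$ is loopless and $Sac\subseteq\beta(\cM_w([n]))$.
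\end{lemma}

\begin{proof}
For distinct $i,j\notin S$ put $\pi_{ij}=P_{Sij}-w_i-w_j$. The hypothesis and
\eqref{eq:three} give
\[
P_{Sac}+P_{Sa'c'}=P_{Saa'}+P_{Scc'}<P_{Sac'}+P_{Sa'c}.
\]
By the equality, we can choose $w_a,w_{a'},w_c,w_{c'}$ so that
$\pi_{ac}=\pi_{a'c'}=\pi_{aa'}=\pi_{cc'}=0$. Then $\pi_{ac'}+\pi_{a'c}>0$. Add a
suitable constant to $w_a,w_{c'}$ and subtract it from $w_{a'},w_c$. This makes
both $\pi_{ac'}$ and $\pi_{a'c}$ positive and keeps the other four values zero.

Treat the remaining elements $i\notin S$ one at a time. Put
$w_i=\min_j(P_{Sij}-w_j)$, where $j$ runs over the elements already treated. At
the end, all $\pi_{ij}$ are nonnegative, and each $i\notin S$ lies in a pair
with $\pi_{ij}=0$. Finally take $w_s$ very large for $s\in S$.

The bases of $\cM_w([n])$ are now the sets $Sij$ with $\pi_{ij}=0$. So the
matroid is loopless, the elements of $S$ are coloops, and $Saa'$ and $Scc'$ are
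bases. For $s\in S$, the pair $(s,s+1)$ is independent because $s$ is a coloop
and $s+1$ is not a loop. The pair $(a,a+1)$ is contained in $Saa'$, and the pair
$(c,c+1)$ is contained in $Scc'$. So all these pairs are breaks.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $Z\subseteq[n]$ with $|Z|\ge k+2$. If $\cM_w([n])$ is loopless, then
$\cM_w(Z)$ is loopless and $\beta(\cM_w([n]))\subseteq\beta(\cM_w(Z))$.
\end{lemma}

\begin{proof}
By induction, it suffices to pass from a set $X$ with $\cM=\cM_w(X)$ loopless to
a set $X\setminus\{s\}$.

If $s$ is a coloop of $\cM$, decrease $w_s$ until a basis avoiding $s$ first
appears. This only adds bases to $\cM$, so it creates no loops and destroys no
breaks. It does not change $\cM_w(X\setminus\{s\})$. We may therefore assume
that $s$ is not a coloop. Then $\cM_w(X\setminus\{s\})$ is the deletion
$\cM\setminus s$. It is loopless, and it keeps every break that does not involve
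$s$.

Let $i$ and $j$ be the predecessor and successor of $s$ in $X$. It remains to
show that if $(i,s)$ or $(s,j)$ is a break of $\cM$, then $\{i,j\}$ is
independent. Suppose instead that $i$ and $j$ are parallel. Then $\{i,s\}$ is
independent in either case. Choose a basis $B$ that contains $i$ and avoids $s$.
It also avoids $j$. Augmenting $\{i,s\}$ from $B$ gives a basis
$(B\setminus\{v\})\cup\{s\}$ with $v\in B\setminus\{i\}$. Put
$S=B\setminus\{i,v\}$. Then $Sis$ is a basis. So is $Sjv$, because $j$ is
parallel to $i$. The elements $i,s,j,v$ are in cyclic order, so $Sij$ is a basis
by $(*)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
If $\cM_w(X)$ is loopless and series-parallel, then it has at most $4k$ breaks.
\end{lemma}

\begin{proof}
It is the cycle matroid of a graph on $k+1$ vertices with no $K_4$ minor. A
simple graph of this kind has at most $2(k+1)-3$ edges. So the matroid has at
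most $2k-1$ parallel classes.

These classes form a noncrossing partition of $X$. Indeed, suppose that
$a,a',c,c'$ are in cyclic order, with $a,c$ in one class and $a',c'$ in another.
Extend $\{a,a'\}$ to a basis $Saa'$. Then $Scc'$ is a basis, so $Sac$ is a basis
by $(*)$. This is impossible because $a$ and $c$ are parallel.

In a noncrossing partition of a cycle into $t$ blocks, at most $2t-2$
consecutive pairs meet two different blocks. This follows by induction on $t$:
for $t\ge2$ some block is a cyclic interval, and removing it lowers the count by
at most $2$. So there are at most $4k-4$ breaks.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $k+2\le m\le n$, let $L\ge n/m$ be an integer, and let
\[
K\ge\max\left(d,\ k^2\binom{m-2}{k-1}\binom{4kL}{k}\right).
\]
Then $N(k,n)\le N(k,m)\,(8ekK/d)^d$.
\end{proposition}

\begin{proof}
Fix an $m$-element set $Z\subseteq[n]$ that cuts the cycle $[n]$ into half-open
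arcs of at most $L$ elements each. Identify $Z$ with $[m]$, preserving the
order. Each maximal cone $\tau$ of $F_{k,m}$ determines a subdivision of the
hypersimplex on $Z$. Let $\cT(\tau)$ consist of the $k$-subsets of $[n]$ that
are contained in $\beta(\cM)$ for the matroid $\cM$ of some maximal cell of this
subdivision. By (F3) and Lemma~\ref{lem:few},
\[
|\cT(\tau)|\le\binom{m-2}{k-1}\binom{4kL}k .
\]

Let $\sigma$ be any cone of $F_{k,n}$. Choose $x$ in the interior of a maximal
cone containing $\sigma$, and put $P=P(x)$. By (F3), $P$ satisfies
\eqref{eq:three} without ties, and hence so does $P|_Z$. By (F2) and (F3),
$P|_Z$ corresponds to an interior point of a maximal cone $\tau$ of $F_{k,m}$.

Every member of $\supp\sigma$ is positive at $P$. By Lemmas~\ref{lem:locate}
and~\ref{lem:delete}, its location is contained in $\beta(\cM_w(Z))$ for some
$w$ with $\cM_w(Z)$ loopless. The cell of $\cM_w(Z)$ lies in a maximal cell,
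with matroid $\cM$ say. Every basis of $\cM_w(Z)$ is a basis of $\cM$, so
$\beta(\cM_w(Z))\subseteq\beta(\cM)$. Thus every member of $\supp\sigma$ has its
location in $\cT(\tau)$.

There are at most $N(k,m)$ choices of $\tau$. For each of them,
Lemma~\ref{lem:warren} allows at most $(8ekK/d)^d$ cones $\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $\nu=n/k\ge2$ and $\lambda=\lceil\log\nu\rceil$. Let $\nu_0$ be a
sufficiently large absolute constant.

\subsection*{The lower bound for $\nu\ge\nu_0$}
In Proposition~\ref{prop:lower} take
\[
b=\left\lfloor\frac{\nu}{7\lambda}\right\rfloor,\qquad L=k\lambda,\qquad
\Gamma=\left\lfloor\frac{n-7kb}{L+k}\right\rfloor,\qquad
M=\left\lfloor\frac{b^{k-2}}{3L}\right\rfloor .
\]
For $k\ge3$ we have $3L\le(9\lambda)^{k-2}$. Hence
$M\ge\lfloor b/(9\lambda)\rfloor^{k-2}\ge1$, and
\[
\log M\ge(k-2)\bigl(\log\nu-O(\log\lambda)\bigr).
\]
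Since $7kb\le n/\lambda$ and $\lambda^2\le\nu$, we also have
\[
L\Gamma\ge\Bigl(n-\frac n\lambda\Bigr)\frac{\lambda}{\lambda+1}-k\lambda
\ge n\Bigl(1-\frac3\lambda\Bigr)>0.
\]
The hypotheses of the proposition hold, so
\begin{equation}\label{eq:low}
\log\mu(k,n)\ge(k-1)(k-2)\,n\,\bigl(\log\nu-O(\log\lambda)\bigr).
\end{equation}

\subsection*{The upper bound for $\nu\ge\nu_0$}
In Proposition~\ref{prop:upper} take $m=\lceil n/\lambda\rceil$ and $L=\lambda$.
Then $2k\le m\le2n/\lambda$ and $\log(m/k)\le\lambda$. So \eqref{eq:crude} gives
$\log N(k,m)=O(k^2n)$. We have
\[
\binom{m-2}{k-1}\le\Bigl(\frac{en}{k-1}\Bigr)^{k-1}\le(2e\nu)^{k-1},\qquad
\binom{4k\lambda}k\le(4e\lambda)^k,\qquad
\frac{k^2\nu}5\le d\le k^2\nu .
\]
We may therefore take $K=k^2(2e\nu)^{k-1}(4e\lambda)^k$, and then
\[
\frac{8ekK}d\le40ek\,(2e)^{k-1}(4e\lambda)^k\,\nu^{k-2}.
\]
The logarithm of the right side is $(k-2)\log\nu+O(k\log\lambda)$. Since
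$d\le(k-1)n$ and $k\le3(k-2)$, we get
\begin{equation}\label{eq:up}
\log N(k,n)\le(k-1)(k-2)\,n\,\bigl(\log\nu+O(\log\lambda)\bigr).
\end{equation}
Together, \eqref{eq:hinman}, \eqref{eq:low} and \eqref{eq:up} prove both
\eqref{eq:sharp} and \eqref{eq:theta} for $\nu\ge\nu_0$.

\subsection*{The range $2\le\nu<\nu_0$}
The upper bound in \eqref{eq:theta} is \eqref{eq:crude}. It implies that the
left side of \eqref{eq:sharp} is bounded in this range. Since
$\log\log(2\nu)\ge\log\log4>0$, estimate \eqref{eq:sharp} holds for large $C$.
It remains to show that $\log\mu(k,n)$ is at least a positive constant times
$k^2n$.

Put $k'=\lfloor k/\nu_0\rfloor$ and $n'=n-k+k'$. If $k'<3$, then $n<3\nu_0^2$.
There are finitely many such pairs $(k,n)$, and $\mu(k,n)\ge2$ for each. So
assume $k'\ge3$.

If $I\supseteq[k-k']$, then the $I$-families use only the last $k'$ horizontal
wires, and these form the web graph for $(k',n')$. The corresponding functions
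$P_I$ are the pullbacks, under a coordinate projection, of all the functions
defining $F_{k',n'}$. So the preimage of each cone of $F_{k',n'}$ is a union of
cones of $F_{k,n}$. The preimage of a maximal cone contains a maximal cone.
Since the cones of $F_{k,n}$ are pointed, the preimage of a ray contains a ray
that projects onto it. Therefore $\mu(k,n)\ge\mu(k',n')$.

Finally, $n'/k'\ge k/k'\ge\nu_0$, so the case already proved applies to
$(k',n')$. It shows that $\log\mu(k',n')$ is at least a positive constant times
$k'^2n'$. Since $k'\ge k/(2\nu_0)$ and $n'\ge n/2$, this completes the proof.
\qed

\end{document}
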